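\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MATROID}{Theorem~\ref{thm:matroid}}
\newtheorem*{CORE}{Theorem~\ref{thm:core}}
\newtheorem*{FIELD}{Theorem~\ref{thm:field}}
\newtheorem*{GRAPH}{Theorem~\ref{thm:graph}}
\newcommand\F{\mathbb F}
\newcommand\T{\mathcal T}
\newcommand\PP{\mathcal P}
\newcommand\GF{\mathrm{GF}}
\newcommand\bw{\operatorname{bw}}
\newcommand\rank{\operatorname{rank}}
\newcommand\abs[1]{\lvert#1\rvert}
\begin{document}
\title{Cubic and exponential obstructions for rank-width and branch-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The published upper bounds on the size of an excluded minor for matroid
  branch-width at most $k$, and of an excluded vertex-minor or pivot-minor for
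  rank-width at most $k$, all grow like $6^k$.
  We prove that exponential growth really occurs for matroids: for every large $k$
  there is an excluded minor with at least $\lfloor 3^{(k-1)/6}\rfloor$ elements.
  So the bound of Geelen, Gerards, Robertson, and Whittle is best possible up to the base.
  In contrast, if a symmetric matrix over a field has rank-width larger than $k$,
  then this is witnessed by the connectivities among $O(k^3)$ of its vertices,
  and the cubic order is best possible over every field.
  We deduce that over every infinite field the largest excluded vertex-minor for
  rank-width at most $k$ has $\Theta(k^3)$ vertices.
  For graphs, we construct excluded vertex-minors and excluded pivot-minors
  with $\Omega(k^3)$ vertices.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\F$ be a field. An \emph{$\F$-graph} $G$ is a finite set $V(G)$ of vertices
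together with a symmetric $V(G)\times V(G)$ matrix $A_G$ over $\F$ with zero diagonal.
Simple graphs are the $\GF(2)$-graphs.
The \emph{cut-rank} $\rho_G(X)$ of a set $X$ of vertices is the rank of the submatrix
$A_G[X,V(G)-X]$, and the \emph{rank-width} of $G$ is the branch-width of the function
$\rho_G$~\cite{OS2006,KR2013}.

For a vertex $v$ and $\alpha\in\F$, the \emph{local complementation} $G*_\alpha v$
is obtained by adding $\alpha A_G(x,v)A_G(v,y)$ to the entry $A_G(x,y)$ for all distinct
$x,y\ne v$. A \emph{vertex-minor} of $G$ is obtained by local complementations and
vertex deletions. An \emph{excluded vertex-minor} for rank-width at most $k$ is an
$\F$-graph of rank-width larger than $k$ all of whose vertex-minors with fewer vertices
have rank-width at most $k$. Excluded pivot-minors for graphs, and excluded minors for
the branch-width of matroids, are defined in the same way.

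We study how large these obstructions can be.
Geelen, Gerards, Robertson, and Whittle~\cite{GGRW2003} proved that an excluded minor
for matroid branch-width at most $k$ has at most $(6^{k+1}-1)/5$
elements.\footnote{We use the connectivity function $r(X)+r(E-X)-r(E)$.
  Their definition adds $1$ to it, which shifts $k$ by $1$.}
Oum~\cite{Oum2005} adapted their argument to obtain the same bound for rank-width, and
Kant\'e and Rao~\cite{KR2013} extended it to other finite fields.
Using a study of rank connectivity, Oum~\cite{Oum2023} lowered the bound for graphs to
$(3.5\cdot 6^k-1)/5$ for $k\ge2$, and to $16$ for $k=2$. He has since determined all the
obstructions for $k=2$~\cite{Oum2026}.
We know of no earlier result showing that exponential growth occurs,
and of no lower bound that is more than quadratic in $k$.

Our first theorem shows that for matroids the largest excluded minor has
$2^{\Theta(k)}$ elements.

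\begin{MATROID}
  For every sufficiently large $k$, there is an excluded minor for the matroids of
  branch-width at most $k$ having at least $\lfloor 3^{(k-1)/6}\rfloor$ elements.
\end{MATROID}

Consequently, no argument that is valid for all matroids can give a subexponential bound.
The picture changes when the connectivity comes from a matrix.
For disjoint sets $S$ and $T$ of vertices, let $\kappa_G(S,T)$ be the minimum of
$\rho_G(X)$ over all $X$ with $S\subseteq X\subseteq V(G)-T$.
We call a set $Z$ of vertices a \emph{$k$-core} if the function
$X\mapsto\kappa_G(X,Z-X)$ on the subsets of $Z$ has branch-width larger than $k$.
A $k$-core certifies that the rank-width is larger than $k$, and the vertex set of every
vertex-minor of rank-width larger than $k$ is a $k$-core. Throughout the paper, let
\[ N(k)=3\binom{k+2}{3}+1. \]

\begin{CORE}
  Let $\F$ be a field and let $k\ge1$.
  Every $\F$-graph of rank-width larger than $k$ has a $k$-core with at most $N(k)$ vertices.
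\end{CORE}

We will see that the order $k^3$ cannot be lowered over any field.
Over a large field every core is the vertex set of a vertex-minor of rank-width larger
than $k$. This determines the size of the largest obstruction up to a factor of $3+o(1)$.

\begin{FIELD}
  Let $k\ge2$ and let $\F$ be a field that is infinite or has at least $2^{N(k)}$ elements.
  Then the largest excluded vertex-minor for the $\F$-graphs of rank-width at most $k$
  has at least $\binom{k+1}{3}$ and at most $N(k)$ vertices.
\end{FIELD}

The cubic lower bound also holds for graphs.

\begin{GRAPH}
  Let $k\ge4$. For the graphs of rank-width at most $k$, there are an excluded
  vertex-minor and a bipartite excluded pivot-minor, each with at least
  $\binom{\lfloor k/2\rfloor+1}{3}$ vertices.
\end{GRAPH}

Over $\GF(2)$ we prove a matching upper bound only for cores.
We do not determine the order of growth of the excluded vertex-minors or pivot-minors of
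graphs themselves.

Why should the exponent be $3$? A tangle forbids three small sets from covering the
ground set, and small sets behave like hyperplanes; see Hall~\cite{Hall2015}.
So an obstruction resembles a set of points that is minimal subject to not being covered
by three hyperplanes. In a vector space three hyperplanes define a cubic form, and
counting cubic forms bounds the number of points. In an abstract matroid there is
nothing to count, and such a set can be exponentially large.

Several ideas are borrowed. The dimension argument is of the kind introduced by
Lov\'asz~\cite{Lovasz1977}. Kratsch and Wahlstr\"om~\cite{KW2020} applied such arguments
to cuts in graphs by representing linkages with vectors.
Triple covers of tangles are due to Grohe and Schweitzer~\cite{GS2015}, who showed that
their size can be bounded in terms of the order.
Our point set in Section~\ref{sec:cover} is modelled on the interpolation lattices of
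Chung and Yao~\cite{CY1977}. The matroids in Section~\ref{sec:matroid} are inspired by a
construction of Balcan and Harvey~\cite{BH2018}, who obtain matroids with many prescribed
sets of low rank from a random set system.

The paper is organized as follows.
Section~\ref{sec:prelim} reviews connectivity functions and tangles.
Section~\ref{sec:vectors} represents connectivities by vectors, and
Section~\ref{sec:core} uses this to prove Theorem~\ref{thm:core}.
Section~\ref{sec:cover} gives the cubic construction and proves Theorem~\ref{thm:field}.
Section~\ref{sec:graph} transfers the construction to graphs.
Section~\ref{sec:matroid} proves Theorem~\ref{thm:matroid}.

\section{Preliminaries: Submodularity and Tangles}\label{sec:prelim}
We will use the following standard inequality; see~\cite[Proposition 2.1.9]{Murota2000}.

\begin{proposition}\label{prop:submodular}
  If $X_1,X_2$ are sets of rows and $Y_1,Y_2$ are sets of columns of a matrix $B$, then
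  \[ \rank B[X_1,Y_1]+\rank B[X_2,Y_2]\ge
    \rank B[X_1\cap X_2,Y_1\cup Y_2]+\rank B[X_1\cup X_2,Y_1\cap Y_2].\]
\end{proposition}

A \emph{connectivity function} on a finite set $V$ is an integer-valued submodular
function $f$ on the subsets of $V$ with $f(\emptyset)=0$ and $f(X)=f(V-X)$ for all $X$.
A \emph{branch-decomposition} of $f$ is a tree whose set of leaves is $V$ and whose other
nodes have degree $3$. Each edge splits the leaves into two sets $X$ and $V-X$, and the
\emph{width} of the edge is $f(X)$. The \emph{branch-width} $\bw(f)$ is the least $k$ for
which some branch-decomposition has no edge of width larger than $k$.
It is $0$ if $\abs V\le1$.
A set $X$ is \emph{$k$-branched} if $f(X)\le k$ and $X$ is a singleton or a disjoint union
of two nonempty $k$-branched sets.

For $Z\subseteq V$ and $X\subseteq Z$, let
\[ f_Z(X)=\min\{f(Y): Y\subseteq V,\ Y\cap Z=X\}. \]
Then $f_Z$ is a connectivity function on $Z$, and $f_V=f$.
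We call $Z$ a \emph{$k$-core} of $f$ if $\bw(f_Z)>k$.
For $f=\rho_G$, this is the definition given in Section~\ref{sec:intro}.

\begin{lemma}\label{lem:corefacts}
  Let $f$ be a connectivity function on $V$.
  \begin{enumerate}[(i)]
    \item If $f$ has a $k$-core, then $\bw(f)>k$.
    \item A subset of the union of at most three disjoint $k$-branched sets is not a $k$-core.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), take a branch-decomposition of $f$ of width at most $k$.
  For (ii), take the rooted binary trees that witness that the sets are $k$-branched,
  and join their roots to a new node.
  In both cases, for each edge of the tree, the set $Y$ of elements on one of its two sides
  satisfies $f(Y)\le k$.
  Let $Z$ be a set of at least two of the elements in the tree. Take the minimal subtree
  containing $Z$ and suppress its nodes of degree $2$.
  As $f_Z(Y\cap Z)\le f(Y)$, the result is a branch-decomposition of $f_Z$ of width at most $k$.
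\end{proof}

A \emph{tangle of order $k+1$} of $f$ is a collection $\T$ of sets $X$ with $f(X)\le k$
such that
\begin{enumerate}[(T1)]
  \item if $f(X)\le k$, then $X\in\T$ or $V-X\in \T$,
  \item $V$ is not the union of three members of $\T$, not necessarily distinct, and
  \item $V-\{v\}\notin\T$ for all $v\in V$.
\end{enumerate}

\begin{theorem}[Robertson and Seymour~\cite{RS1991}]\label{thm:duality}
  Let $k\ge0$. A connectivity function has branch-width larger than $k$ if and only if
  it has a tangle of order $k+1$.
\end{theorem}

A nonempty proper subset $Q$ of $V$ is \emph{titanic} if, whenever $Q$ is partitioned into
three possibly empty sets, one of them has value at least $f(Q)$.
We write $f\lhd Q$ for the connectivity function obtained from $f$ by merging $Q$ into a
single element. The next lemma is~\cite[Lemma 2.1]{GGRW2003}. It is stated for general
connectivity functions by Korhonen and Oum~\cite[Section 2]{KO2026}.

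\begin{lemma}\label{lem:titanic}
  If $\bw(f)\le k$ and $Q$ is a titanic set with $f(Q)\le k$, then $\bw(f\lhd Q)\le k$.
\end{lemma}

By Proposition~\ref{prop:submodular}, the cut-rank function of an $\F$-graph $G$ is a
connectivity function. Local complementation does not change it. Indeed, if $v\in X$, then
the matrix of the cut $(X,V(G)-X)$ in $G*_\alpha v$ arises from the one in $G$ by adding
multiples of row $v$ to other rows.
In a graph, \emph{pivoting} an edge $vw$ gives $G*_1v*_1w*_1v$, and a \emph{pivot-minor}
is obtained by pivots and vertex deletions. So pivot-minors are vertex-minors.
Pivot-minors of bipartite graphs are bipartite~\cite{Oum2005}.

\begin{lemma}\label{lem:minorcore}
  If $G'$ is a vertex-minor of $G$ of rank-width larger than $k$,
  then $V(G')$ is a $k$-core of $G$.
\end{lemma}
\begin{proof}
  We may perform all the local complementations before the deletions.
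  Hence $\rho_{G'}(Y\cap V(G'))\le\rho_G(Y)$ for all $Y\subseteq V(G)$.
  This says that $\rho_{G'}\le(\rho_G)_{V(G')}$.
\end{proof}

The branch-width of a matroid $M$ with ground set $E$ and rank function $r$ is that of
\[ \lambda_M(X)=r(X)+r(E-X)-r(E). \]
It does not increase under taking minors. Note that $\lambda_M(X)\le r(X)$.
If $M$ is represented over $\F$ by a matrix $[\,I\mid B\,]$, then the bipartite $\F$-graph
on $E$ with matrix
$\left(\begin{smallmatrix}0&B\\B^T&0\end{smallmatrix}\right)$
is a \emph{fundamental $\F$-graph} of $M$.
It is well known that its cut-rank function is $\lambda_M$; see~\cite{Truemper1992,Oum2005}.

\section{Representing connectivities by vectors}\label{sec:vectors}
We begin with a linking lemma. For graphs it goes back to Oum~\cite{Oum2005}, and the proof
below is the usual one.

\begin{lemma}\label{lem:linking}
  Let $G$ be an $\F$-graph, let $S$ and $T$ be disjoint sets of vertices, and let $v$ be a
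  vertex not in $S\cup T$. Then
  \begin{equation}\label{eq:link}
    \kappa_{(G*_\alpha v)\setminus v}(S,T)=\kappa_G(S,T)
  \end{equation}
  for all but at most one $\alpha\in\F$.
  Moreover, \eqref{eq:link} holds whenever $\alpha$ is transcendental over a subfield of
  $\F$ containing the entries of $A_G$.
\end{lemma}
\begin{proof}
  Let $m=\kappa_G(S,T)$. The left side of \eqref{eq:link} is at most $m$.
  Suppose that it is less than $m$ for two values of $\alpha$.
  Since $(G*_\alpha v)*_\beta v=G*_{\alpha+\beta}v$, we may assume that these values are
  $0$ and some $\beta\ne0$. Let $A=A_G$.
  There are partitions $(X,X')$ and $(Y,Y')$ of $V(G)-\{v\}$ with $S\subseteq X\cap Y$ and
  $T\subseteq X'\cap Y'$ such that
  \[ \rank A[X,X']\le m-1 \quad\text{and}\quad
    \rank\bigl(A[Y,Y']+\beta A[Y,\{v\}]\,A[\{v\},Y']\bigr)\le m-1. \]
  Let $B$ be obtained from $A$ by changing the $(v,v)$ entry to $-1/\beta$.
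  Gaussian elimination on this entry shows that
  $\rank B[Y\cup\{v\},Y'\cup\{v\}]\le m$. By Proposition~\ref{prop:submodular},
  \begin{align*}
    2m-1&\ge \rank B[X,X']+\rank B[Y\cup\{v\},Y'\cup\{v\}]\\
    &\ge \rho_G(X\cap Y)+\rho_G(X\cup Y\cup\{v\})\ge 2m,
  \end{align*}
  a contradiction.

  Now let $\alpha$ be transcendental over a subfield $\F_0$ containing the entries of $A$.
  The automorphism of $\F_0(\alpha)$ over $\F_0$ that sends $\alpha$ to $\alpha+1$ preserves
  the ranks of matrices. So if \eqref{eq:link} failed for $\alpha$, it would also fail for
  $\alpha+1$, contrary to the first part.
\end{proof}

The next proposition takes the place of the linear representation of gammoids used
in~\cite{KW2020}. It is a form of the rank formula for mixed matrices; see~\cite{Murota2000}.

\begin{proposition}\label{prop:vectors}
  Let $G$ be an $\F$-graph and let $H\subseteq V(G)$.
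  There are vectors $u_v$ $(v\in H)$ over an extension field of $\F$ such that
  \[ \dim\operatorname{span}\{u_v:v\in X\}=\kappa_G(X,V(G)-H)
    \quad\text{for all }X\subseteq H. \]
\end{proposition}
\begin{proof}
  Let $T=V(G)-H$. Let $t_v$ $(v\in H)$ be independent indeterminates over $\F$, and let $B$
  be obtained from $A_G$ by placing $t_v$ in the $(v,v)$ entry for each $v\in H$.
  For every $Y\subseteq H$ the matrix $B[Y,Y]$ is nonsingular, because its determinant
  contains the monomial $\prod_{v\in Y}t_v$.
  Let
  \[ U=B[H,H]^{-1}B[H,T], \]
  and let $u_v$ be the row of $U$ indexed by $v$.

  Fix $X\subseteq H$ and let $Y=H-X$. Let $B'$ be the Schur complement of $B[Y,Y]$ in $B$.
  Its rows and columns are indexed by $X\cup T$.
  Eliminating $U[Y,T]$ from the equation $B[H,H]\,U=B[H,T]$ gives
  \[ B'[X,X]\,U[X,T]=B'[X,T]. \]
  The matrix $B'[X,X]$ is nonsingular, as $B[H,H]$ and $B[Y,Y]$ are.
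  Thus $\rank U[X,T]=\rank B'[X,T]$.

  We can compute $B'$ by eliminating the vertices of $Y$ one at a time.
  Let $C$ be the matrix just before $v$ is eliminated, and let $\F_0$ be the field generated
  over $\F$ by the $t_w$ for the vertices $w$ that were eliminated earlier.
  The off-diagonal entries of $C$ lie in $\F_0$, and so does $C(v,v)-t_v$.
  Therefore $\alpha=-1/C(v,v)$ is transcendental over $\F_0$.
  Eliminating $v$ replaces $C(x,y)$ by $C(x,y)+\alpha C(x,v)C(v,y)$.
  Off the diagonal, this is the local complementation $*_\alpha v$ followed by the deletion
  of $v$. By Lemma~\ref{lem:linking}, no step changes the connectivity between $X$ and $T$.
  At the end only $X\cup T$ remains, so $\rank B'[X,T]=\kappa_G(X,T)$.
\end{proof}

\section{Cores of cubic size}\label{sec:core}
A \emph{triple cover} of a tangle $\T$ is a set that is not contained in the union of three
members of $\T$.

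\begin{proposition}\label{prop:triple}
  Let $G$ be an $\F$-graph, let $k\ge1$, and let $\T$ be a tangle of order $k+1$ of $\rho_G$.
  Then every minimal triple cover of $\T$ has at most $N(k)$ vertices.
\end{proposition}
\begin{proof}
  Write $V=V(G)$ and $\rho=\rho_G$. Let $Z$ be a minimal triple cover.
  It is nonempty, because $\emptyset\in\T$.
  For each $z\in Z$, there are $X_z^1,X_z^2,X_z^3\in\T$ whose union contains $Z-\{z\}$.
  We choose them to be inclusion-wise maximal members of $\T$.
  None of them contains $z$, because $Z$ is a triple cover.

  Applying this to one vertex of $Z$, we find $H\in\T$ with
  \[ \abs{Z\cap H}\ge(\abs Z-1)/3. \]
  Let $u_v$ $(v\in H)$ be the vectors given by Proposition~\ref{prop:vectors}, and let $W$
  be their span. Then $\dim W=\rho(H)\le k$.

  We claim that if $X$ is a maximal member of $\T$ and $z\in H-X$, then $u_z$ is not in the
  span of $\{u_v:v\in X\cap H\}$. Suppose that it is. Then
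  \[ \kappa_G((X\cap H)\cup\{z\},V-H)=\kappa_G(X\cap H,V-H)\le\rho(X\cap H). \]
  So there is a set $Y$ with $(X\cap H)\cup\{z\}\subseteq Y\subseteq H$ and
  $\rho(Y)\le\rho(X\cap H)$. Since $X\cap Y=X\cap H$, submodularity gives
  \[ \rho(X\cup Y)\le\rho(X)+\rho(Y)-\rho(X\cap Y)\le\rho(X)\le k. \]
  The sets $X$, $H$, and $V-(X\cup Y)$ cover $V$, so the last of them is not in $\T$ by (T2).
  Hence $X\cup Y\in\T$ by (T1). This contradicts the maximality of $X$ and proves the claim.

  Let $z\in Z\cap H$. By the claim, for each $i\in\{1,2,3\}$ there is a linear form
  $\ell_z^i$ on $W$ that is nonzero at $u_z$ and is zero at $u_v$ for all $v\in X_z^i\cap H$.
  The cubic form $p_z=\ell_z^1\ell_z^2\ell_z^3$ satisfies $p_z(u_z)\ne0$ and $p_z(u_w)=0$
  for every other $w\in Z\cap H$.
  Thus the forms $p_z$ $(z\in Z\cap H)$ are linearly independent.
  The space of cubic forms in at most $k$ variables has dimension at most $\binom{k+2}{3}$.
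  Therefore $\abs Z\le3\binom{k+2}3+1$.
\end{proof}

\begin{theorem}\label{thm:core}
  Let $\F$ be a field and let $k\ge1$.
  Every $\F$-graph of rank-width larger than $k$ has a $k$-core with at most $N(k)$ vertices.
\end{theorem}
\begin{proof}
  Let $G$ be such an $\F$-graph and let $\rho=\rho_G$.
  By Theorem~\ref{thm:duality}, $\rho$ has a tangle $\T$ of order $k+1$.
  By (T2), $V(G)$ is a triple cover of $\T$. Let $Z$ be a minimal one.
  Then $\abs Z\le N(k)$ by Proposition~\ref{prop:triple}.
  By Theorem~\ref{thm:duality}, it is enough to show that
  $\T'=\{X\cap Z:X\in\T\}$ is a tangle of order $k+1$ of $\rho_Z$.

  Every member of $\T'$ has $\rho_Z$-value at most $k$.
  If $\rho_Z(Y)\le k$, then $Y=X\cap Z$ for some $X$ with $\rho(X)\le k$.
  So (T1) for $\T'$ follows from (T1) for $\T$.
  Condition (T2) holds because $Z$ is a triple cover.
  Finally, let $z\in Z$. As $\rho(\{z\})\le1\le k$, we have $\{z\}\in\T$ by (T1) and (T3).
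  Hence $\{z\}\in\T'$, and so $Z-\{z\}\notin\T'$ by (T2) for $\T'$.
\end{proof}

\begin{proposition}\label{prop:upper}
  Let $k\ge1$ and let $\F$ be a field that is infinite or has at least $2^{N(k)}$ elements.
  Then every excluded vertex-minor for the $\F$-graphs of rank-width at most $k$ has at most
  $N(k)$ vertices.
\end{proposition}
\begin{proof}
  Let $G$ be an excluded vertex-minor. By Theorem~\ref{thm:core}, it has a $k$-core $Z$ with
  $\abs Z\le N(k)$. Suppose that some vertex $v$ is not in $Z$.
  There are at most $2^{N(k)-1}$ unordered pairs $\{X,Z-X\}$ with $X\subseteq Z$.
  By Lemma~\ref{lem:linking}, we can choose $\alpha\in\F$ so that
  $G'=(G*_\alpha v)\setminus v$ satisfies $\kappa_{G'}(X,Z-X)=\kappa_G(X,Z-X)$ for all
  $X\subseteq Z$. Then $Z$ is a $k$-core of $G'$.
  By Lemma~\ref{lem:corefacts}(i), $G'$ has rank-width larger than $k$, a contradiction.
  So $V(G)=Z$.
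\end{proof}

\section{Covering by three hyperplanes}\label{sec:cover}
All our lower bounds start from matroids whose rank is only one more than the
width in question. The second part of the following observation also underlies
the work of Hall~\cite{Hall2015}.

\begin{lemma}\label{lem:three}
  Let $k\ge1$ and let $M$ be a matroid on $E$.
  \begin{enumerate}[(i)]
    \item Every nonempty set of rank at most $k$ is $k$-branched.
    \item If $M$ has rank at most $k+1$ and $E$ is not the union of three sets of rank at
          most $k$, then $M$ has branch-width larger than $k$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) holds because $\lambda_M(X)\le r(X)$ for all $X$.
  In (ii), the rank of $M$ must be exactly $k+1$.
  Let $\T$ be the collection of sets of rank at most $k$.
  If neither $X$ nor $E-X$ is in $\T$, then $\lambda_M(X)=k+1$. This proves (T1).
  Condition (T2) is the hypothesis, and (T3) follows from (T2) because all singletons are
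  in $\T$. Now apply Theorem~\ref{thm:duality}.
\end{proof}

Let $d\ge3$, let $\F$ be a field with at least three elements, and fix
$\theta\in\F-\{0,1\}$. Let $e_1,\ldots,e_d$ be the standard basis of $\F^d$.
We define $\PP(\F,d)$ to be the set of all vectors of the forms
\[ e_a,\qquad e_a+e_b,\qquad e_a+\theta e_b,\qquad e_a+e_b+e_c, \]
where $a<b<c$ as far as these indices occur.
The $\binom d3$ vectors of the last form are called \emph{essential}.

\begin{lemma}\label{lem:points}
  The set $\PP=\PP(\F,d)$ is not covered by three hyperplanes of $\F^d$.
  If $p$ is essential, then $\PP-\{p\}$ is covered by three hyperplanes.
\end{lemma}
\begin{proof}
  Three hyperplanes covering $\PP$ would give a nonzero cubic form $\varphi$, the product of
  their equations, that vanishes on $\PP$.
  For $a<b$, the restriction of $\varphi$ to the span of $e_a$ and $e_b$ is a cubic form in
  two variables with four distinct projective zeros. So this restriction is the zero polynomial.
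  Therefore $\varphi$ is a linear combination of the monomials $x_ax_bx_c$ with $a<b<c$.
  Evaluating at the essential vectors shows that every coefficient is zero, a contradiction.

  If $p=e_a+e_b+e_c$, then $p$ is the only vector of $\PP$ whose support contains
  $\{a,b,c\}$. So the hyperplanes $x_a=0$, $x_b=0$, and $x_c=0$ cover $\PP-\{p\}$.
\end{proof}

\begin{proposition}\label{prop:lower}
  Let $k\ge2$ and let $\F$ be a field with at least three elements.
  There is an $\F$-graph of rank-width larger than $k$ in which every $k$-core has at least
  $\binom{k+1}3$ vertices.
\end{proposition}
\begin{proof}
  Let $M$ be the matroid represented by $\PP=\PP(\F,k+1)$, and let $G$ be a fundamental
  $\F$-graph of $M$. By Lemmas~\ref{lem:three}(ii) and~\ref{lem:points}, $G$ has rank-width
  larger than $k$.
  If $p$ is essential, then $\PP-\{p\}$ is a disjoint union of at most three $k$-branched
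  sets by Lemmas~\ref{lem:three}(i) and~\ref{lem:points}.
  By Lemma~\ref{lem:corefacts}(ii), every $k$-core contains $p$.
\end{proof}

\begin{theorem}\label{thm:field}
  Let $k\ge2$ and let $\F$ be a field that is infinite or has at least $2^{N(k)}$ elements.
  Then the largest excluded vertex-minor for the $\F$-graphs of rank-width at most $k$
  has at least $\binom{k+1}{3}$ and at most $N(k)$ vertices.
\end{theorem}
\begin{proof}
  The upper bound is Proposition~\ref{prop:upper}.
  For the lower bound, take the $\F$-graph of Proposition~\ref{prop:lower}.
  Among its vertex-minors of rank-width larger than $k$, choose one with the fewest vertices.
  This is an excluded vertex-minor, and its vertex set is a $k$-core by
  Lemma~\ref{lem:minorcore}.
\end{proof}

\section{Excluded pivot-minors for rank-width $k$}\label{sec:graph}
The construction of Section~\ref{sec:cover} cannot work over $\GF(2)$, because a binary
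space of dimension at least $2$ is the union of three hyperplanes.
We use $\GF(4)$ instead, and replace each vector by a titanic set of four binary vectors.

\begin{proposition}\label{prop:binary}
  Let $k\ge4$. There is a bipartite graph of rank-width larger than $k$ in which every
  $k$-core has at least $\binom{\lfloor k/2\rfloor+1}{3}$ vertices.
\end{proposition}
\begin{proof}
  Let $d=\lfloor k/2\rfloor+1$, so that $d\ge3$ and $2d-2\le k<2d$.
  Let $\PP=\PP(\GF(4),d)$. Let $M_0$ be the matroid that $\PP$ represents over $\GF(4)$, and
  let $r_0$ be its rank function.
  By Lemmas~\ref{lem:three}(ii) and~\ref{lem:points}, $M_0$ has branch-width at least $d$.

  We regard $W=\GF(4)^d$ as a binary vector space of dimension $2d$, and extend it by one
  new basis vector $z_p$ for each $p\in\PP$. The \emph{block} of $p$ is
  \[ Q_p=\{z_p+\gamma p:\gamma\in\GF(4)\}. \]
  Let $E$ be the union of the blocks, and let $M$ be the binary matroid on $E$ with rank
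  function $r$. Write $\lambda=\lambda_M$.
  We will show that a fundamental graph of $M$ has the required properties.

  For $X\subseteq E$, let $s(X)$ be the number of blocks that meet $X$.
  Let $D(X)\subseteq W$ be the binary span of the differences of two elements of $X$ lying in
  the same block. Since the vectors $z_p$ are independent modulo $W$,
  \[ r(X)=s(X)+\dim D(X). \]
  If $X$ is the union of the blocks of a set $\mathcal S\subseteq\PP$, then $D(X)$ is the span
  of $\mathcal S$ over $\GF(4)$, and so $r(X)=\abs{\mathcal S}+2r_0(\mathcal S)$.
  It follows that
  \begin{equation}\label{eq:blocks}
    \lambda\Bigl(\bigcup_{p\in\mathcal S}Q_p\Bigr)=2\lambda_{M_0}(\mathcal S).
  \end{equation}
  For each $p\in\PP$, the set $\PP-\{p\}$ spans $W$ over $\GF(4)$, because otherwise two
  hyperplanes would cover $\PP$. Hence $\lambda(Q_p)=2$ and $D(E-Q_p)=W$.
  If $Y$ is a proper subset of $Q_p$, then $E-Y$ meets every block and so spans $M$.
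  Therefore
  \begin{equation}\label{eq:inside}
    \lambda(Y)=r(Y)=\abs Y\le 3.
  \end{equation}
  In every partition of $Q_p$ into three sets, one of the sets has at least two elements.
  Thus $Q_p$ is titanic.

  Suppose that $\bw(\lambda)\le k$. Merging one block does not change the values on the
  subsets of the other blocks, so these stay titanic.
  By Lemma~\ref{lem:titanic}, we can merge all the blocks, one after another, and keep the
  branch-width at most $k$. By \eqref{eq:blocks}, the resulting function is $2\lambda_{M_0}$.
  But its branch-width is at least $2d>k$. This contradiction shows that $\bw(\lambda)>k$.

  Now let $p$ be essential. By Lemma~\ref{lem:points}, $\PP-\{p\}$ has a partition into at most
  three sets of rank at most $d-1$ in $M_0$. Let $\mathcal S$ be one of them.
  By \eqref{eq:blocks}, every union of blocks of members of $\mathcal S$ has value at most
  $2d-2\le k$. By \eqref{eq:inside}, every block is $k$-branched.
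  So the union of the blocks of $\mathcal S$ is $k$-branched, and $E-Q_p$ is a disjoint union
  of at most three $k$-branched sets.
  By Lemma~\ref{lem:corefacts}(ii), every $k$-core meets $Q_p$.
  There are $\binom d3$ essential vectors, and their blocks are disjoint.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:binary} show that Theorem~\ref{thm:core} is best
possible up to a constant factor over every field.

\begin{theorem}\label{thm:graph}
  Let $k\ge4$. For the graphs of rank-width at most $k$, there are an excluded
  vertex-minor and a bipartite excluded pivot-minor, each with at least
  $\binom{\lfloor k/2\rfloor+1}{3}$ vertices.
\end{theorem}
\begin{proof}
  Take the bipartite graph of Proposition~\ref{prop:binary}.
  Choose a vertex-minor of rank-width larger than $k$ with the fewest vertices, and likewise a
  pivot-minor. These are an excluded vertex-minor and a bipartite excluded pivot-minor.
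  By Lemma~\ref{lem:minorcore}, their vertex sets are $k$-cores.
\end{proof}

\section{Excluded minors for matroid branch-width $k$}\label{sec:matroid}
We now construct a matroid of rank $k+1$ with exponentially many elements that is not covered
by three hyperplanes, but is covered as soon as any one element is deleted.
We first choose these covers at random, and then build a matroid around them.

Throughout this section, let
\[ m=k+1,\qquad s=\lfloor m/3\rfloor,\qquad n=\lfloor 3^{s/2}\rfloor. \]
Let $E$ be a set of $n$ elements and let $I=E\times\{1,2,3\}$.
A subset of $I$ is a \emph{fibre} if it is $\{e\}\times\{1,2,3\}$ for some $e\in E$.
Given subsets $H_i$ $(i\in I)$ of $E$, we write
\[ F_J=\bigcap_{i\in J}H_i\quad\text{for }\emptyset\ne J\subseteq I,
  \qquad F_\emptyset=E. \]

\begin{lemma}\label{lem:random}
  If $k$ is sufficiently large, then there are subsets $H_i$ $(i\in I)$ of $E$ with the
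  following properties.
  \begin{enumerate}[(P1)]
    \item For each $e\in E$, the sets $H_{(e,1)}$, $H_{(e,2)}$, $H_{(e,3)}$ partition $E-\{e\}$.
    \item If $J\subseteq I$ and $\abs J\ge s$, then $\abs{F_J}<s$.
    \item If $J\subseteq I$, $\abs J\le3$, and $J$ is not a fibre, then more than $3m$ elements
          of $E$ lie outside $\bigcup_{i\in J}H_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For each ordered pair $(e,y)$ of distinct elements of $E$, put $y$ into one of
  $H_{(e,1)}$, $H_{(e,2)}$, $H_{(e,3)}$, uniformly at random and independently of all other
  choices. Then (P1) holds.

  For (P2), it is enough to consider $\abs J=s$.
  If two members of $J$ lie in the same fibre, then $F_J=\emptyset$.
  There are $3^s\binom ns$ other sets $J$.
  For each of them, a given set of $s$ elements is contained in $F_J$ with probability at
  most $3^{-s^2}$. As $n^{2s}\le3^{s^2}$, the probability that (P2) fails is at most
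  \[ 3^s\binom ns^2\,3^{-s^2}\le\frac{3^s}{(s!)^2}, \]
  which tends to $0$.

  For (P3), fix $J$. Let $y$ be one of the at least $n-3$ elements that are not the first
  coordinate of a member of $J$.
  Since $J$ has at most three members and is not a fibre, $y$ lies outside
  $\bigcup_{i\in J}H_i$ with probability at least
  \[ \min\Bigl\{\Bigl(\frac23\Bigr)^3,\ \frac13\cdot\frac23\Bigr\}=\frac29. \]
  These events are independent for different $y$.
  As $m=O(\log n)$, Hoeffding's inequality shows that at most $3m$ of them occur with
  probability at most $\exp(-cn)$, where $c>0$ is an absolute constant.
  There are at most $(3n+1)^3$ sets $J$, so the probability that (P3) fails also tends to $0$.
\end{proof}

Fix sets $H_i$ as in Lemma~\ref{lem:random}. For $X\subseteq E$, we define
\begin{equation}\label{eq:rank}
  r(X)=\min\Bigl\{\abs X,\ \min_{J\subseteq I,\ \abs J\le s}
  \bigl(m-\abs J+\abs{X-F_J}\bigr)\Bigr\}.
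\end{equation}

\begin{lemma}\label{lem:ismatroid}
  The function $r$ is the rank function of a matroid on $E$ of rank at most $m$.
\end{lemma}
\begin{proof}
  Let $\mathcal A$ consist of the pair $(0,\emptyset)$ and the pairs $(m-\abs J,F_J)$ with
  $\abs J\le s$. Then $r(X)$ is the minimum of $c+\abs{X-F}$ over all $(c,F)\in\mathcal A$.
  So $r$ is nondecreasing, $0\le r(X)\le\abs X$, and adding one element to a set increases
  $r$ by at most $1$. Taking $J=\emptyset$ gives $r(E)\le m$.
  It remains to prove that $r$ is submodular.

  We first show that
  \begin{equation}\label{eq:pairs}
    r(F\cap F')+r(F\cup F')\le c+c'\quad\text{for all }(c,F),(c',F')\in\mathcal A.
  \end{equation}
  This is clear if one of the pairs is $(0,\emptyset)$.
  Otherwise, let the pairs come from $J$ and $J'$.
  Since $F\cup F'\subseteq F_{J\cap J'}$, we have $r(F\cup F')\le m-\abs{J\cap J'}$.
  Also $F\cap F'=F_{J\cup J'}$. If $\abs{J\cup J'}\le s$, then
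  $r(F\cap F')\le m-\abs{J\cup J'}$ by \eqref{eq:rank}.
  If $\abs{J\cup J'}>s$, then the same bound follows from (P2), because
  \[ r(F\cap F')\le\abs{F_{J\cup J'}}<s\le m-2s\le m-\abs{J\cup J'}. \]
  Adding the two bounds gives \eqref{eq:pairs}.

  Now let $X,Y\subseteq E$. Choose $(c,F),(c',F')\in\mathcal A$ with $r(X)=c+\abs{X-F}$ and
  $r(Y)=c'+\abs{Y-F'}$. Comparing the contributions of each element shows that
  \[ \abs{(X\cap Y)-(F\cap F')}+\abs{(X\cup Y)-(F\cup F')}\le\abs{X-F}+\abs{Y-F'}. \]
  Furthermore,
  \begin{align*}
    r(X\cap Y)&\le r(F\cap F')+\abs{(X\cap Y)-(F\cap F')},\\
    r(X\cup Y)&\le r(F\cup F')+\abs{(X\cup Y)-(F\cup F')}.
  \end{align*}
  Together with \eqref{eq:pairs}, these give $r(X\cap Y)+r(X\cup Y)\le r(X)+r(Y)$.
\end{proof}

\begin{lemma}\label{lem:nocover}
  The set $E$ is not the union of three sets of rank at most $k$.
\end{lemma}
\begin{proof}
  Suppose that $E=X_1\cup X_2\cup X_3$ and $r(X_j)<m$ for each $j$.
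  If $\abs{X_j}<m$, let $J_j=\emptyset$.
  Otherwise, by \eqref{eq:rank}, there is a nonempty set $J_j\subseteq I$ with
  \[ \abs{X_j-F_{J_j}}<\abs{J_j}\le s. \]
  Choose one member from each nonempty $J_j$, and let $J$ be the set of chosen members.
  Each $X_j$ has fewer than $m$ elements outside $\bigcup_{i\in J}H_i$.
  By (P3), $J$ is a fibre, however the members were chosen.

  In particular, all three sets $J_j$ are nonempty.
  Two members of a fibre determine the third, so each $J_j$ has only one member $i_j$.
  Then $\abs{X_j-H_{i_j}}<1$, that is, $X_j\subseteq H_{i_j}$.
  Since $\{i_1,i_2,i_3\}=\{e\}\times\{1,2,3\}$ for some $e$, it follows from (P1) that $e$
  lies in none of $X_1$, $X_2$, $X_3$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:matroid}
  For every sufficiently large $k$, there is an excluded minor for the matroids of
  branch-width at most $k$ having at least $\lfloor 3^{(k-1)/6}\rfloor$ elements.
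\end{theorem}
\begin{proof}
  Let $M$ be the matroid of Lemma~\ref{lem:ismatroid}.
  Since $s\ge(k-1)/3$, it has at least $\lfloor3^{(k-1)/6}\rfloor$ elements.
  By Lemmas~\ref{lem:three}(ii) and~\ref{lem:nocover}, its branch-width is larger than $k$.

  Let $e\in E$. Taking $J=\{i\}$ in \eqref{eq:rank} shows that $r(H_i)\le k$ for every $i\in I$.
  By (P1), the ground set of $M\setminus e$ is the disjoint union of three sets of rank at
  most $k$. By Lemmas~\ref{lem:three}(i) and~\ref{lem:corefacts}(ii), $M\setminus e$ has
  branch-width at most $k$.

  The element $e$ is not a loop, because otherwise we could add it to $H_{(e,1)}$ and
  contradict Lemma~\ref{lem:nocover}. So $M/e$ has rank at most $k$, and hence branch-width at
  most $k$. Therefore $M$ is an excluded minor.
\end{proof}

The proof also shows that $E$ is the only $k$-core of $\lambda_M$.
So Theorem~\ref{thm:core} has no analogue for general matroids with any subexponential bound
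in place of $N(k)$.

\section{Conclusions}
The largest excluded minor for matroid branch-width at most $k$ has $2^{\Theta(k)}$ elements.
For cut-rank functions over any field, the smallest $k$-core has $\Theta(k^3)$ vertices in the
worst case. Over an infinite field, the same is true of excluded vertex-minors.

The main question that we leave open is whether the excluded vertex-minors and pivot-minors
for graphs of rank-width at most $k$ have $O(k^3)$ vertices. By Theorem~\ref{thm:graph}, this
would be best possible. Theorem~\ref{thm:core} holds for graphs, and the size of the field is
used only in Proposition~\ref{prop:upper}. There each bipartition of the core rules out one way
of removing a vertex, and over $\GF(2)$ different bipartitions may rule out all of them.

It would also be interesting to close the two remaining gaps.
Over an infinite field, the leading constant lies between $1/6$ and $1/2$.
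For matroids, the base of the exponential lies between $3^{1/6}$ and $6$, and we have not tried
to optimize the construction.

\end{document}
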